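\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{}{0em}{}[]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Runtime}{\mathtt{Runtime}}
\newcommand{\rt}{\mathtt{root}}

\title{\Large A Short Proof of Linear Overhead in Collective Tree Exploration\\ via Integer Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
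\maketitle

\begin{abstract}
Collective tree exploration asks $k$ robots, which start at the root of an unknown tree and communicate freely, to traverse every edge and come back in few synchronous rounds. Cosson (SODA 2024) proved that $2n/k+\Ocal(k^{\log_2(k)-1}D)$ rounds suffice on trees with $n$ nodes and depth $D$, and deduced the first competitive ratio below $k/\ln k$. That proof is recursive. The later and stronger bounds of Cosson and Massouli\'e track the minimizer of a convex function on a continuously growing tree. We give a short combinatorial proof of the theorem, with the explicit bound $2n/k+10kD$. The algorithm stores one integer per node and repeats a single rule. Its analysis comes down to three counting inequalities, and it uses no outside result.
\end{abstract}

\section{Introduction}
Depth-first search lets one robot explore an unknown tree in optimal time. Fraigniaud, G\k{a}sieniec, Kowalski and Pelc \cite{FGKP06} asked how much time a team of $k$ robots can save. The robots start at the root, and each may cross one edge per round. The edges at a node become known when a robot first visits it. The task is complete once every edge has been crossed and the team is back at the root. We work in the complete communication model, where one algorithm sees all that has been discovered and directs every robot.

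\subsection{Main result}
We give a new proof of the main theorem of Cosson \cite{Cos24}: any tree with $n$ nodes and depth $D$ can be explored in $2n/k+\Ocal(k^{\log_2(k)-1}D)$ rounds. The proof yields $2n/k+10kD$. A bound of this order was already obtained in \cite{CM24}, and a better one in \cite{CM26}. Our contribution is the simplicity of the argument.

Each robot walks towards a marker, called a \emph{miner}, placed on an unvisited node. Every node has an integer \emph{height}, and a miner may cross an edge only when the height difference along it reaches a threshold. If a miner has nowhere useful to go, we raise by one all the nodes that it can reach. These nodes form a subtree, which has at most one edge above it. So each such \emph{lift} prepares at most one upward move, and it remains to count the lifts.

\subsection{Competitive analysis of collective tree exploration}
A team that knows the tree needs $\Theta(n/k+D)$ rounds. An online algorithm is therefore said to have \emph{competitive ratio} $r(k)$ if it ends within $r(k)(n/k+D)$ rounds, and \emph{competitive overhead} $f(k,D)$ if it ends within $2n/k+f(k,D)$ rounds. The algorithm of \cite{FGKP06} has ratio $\Ocal(k/\ln k)$, and every deterministic algorithm has ratio $\Omega(\ln k/\ln\ln k)$ \cite{DLS07}. The first bounds on the overhead were $\Ocal((k+D)^k)$ \cite{BCGX11} and $\Ocal(D^2\ln k)$ \cite{CMV23}.

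Cosson \cite{Cos24} made the overhead linear in $D$. The proof reduces exploration to a two-player \emph{tree-mining game}, and solves the game by a strategy that runs copies of itself on smaller teams within doubling epochs. Cosson and Massouli\'e then obtained overhead $\Ocal(kD)$ with a quadratic potential \cite{CM24}, and $\Ocal(D\ln^2k)$ with a power regularizer \cite{CM26}. Both of these proofs pass to a continuous game on weighted trees. They study how a fractional minimizer evolves when leaves are elongated, forked or deleted, and they keep an integer configuration close to it. Linear overhead also follows from layered graph traversal \cite{CM25}, but with a factor $2^k$, which is too large to give the theorem of \cite{Cos24}. The proof below has no recursion, continuous time, fractional configuration or rounding. Table~\ref{table} compares the results.

\begin{table}[h!]
\centering
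\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|c c l||}
\hline
$\Ocal(\cdot)$ & Competitive Ratio & Competitive Overhead & Method\\
\hline\hline
\cite{Cos24} & $k/\exp(\sqrt{\ln 2\ln k})$ & $k^{\log_2(k)-1}D$ & recursion and epochs\\
\cite{CM24} & $\sqrt k$ & $kD$ & continuous game, quadratic potential\\
\cite{CM26} & $\ln^2k$ & $D\ln^2k$ & continuous game, power regularizer\\
This work & $\sqrt k$ & $kD$ & integer heights, counting\\
\hline
\end{tabular}
\caption{Proofs of the theorem of \cite{Cos24} and the bounds that they give.}
\label{table}
\end{table}

Several ingredients are borrowed. Letting robots follow targets chosen by a game, and charging their moves to the movement of the targets, comes from \cite{Cos24}. A quadratic function of the edge loads was used for this problem in \cite{CM24}; ours has the form of Rosenthal's congestion potential \cite{Ros73}. Our heights are an integer analogue of those given by the optimality condition in \cite{CM26}. Raising a reachable set is the dual step of the Hungarian method \cite{Kuh55}, and the slack in our thresholds is modelled on Bertsekas's $\varepsilon$-complementary slackness \cite{Ber88}. To our knowledge, the resulting strategy and its counting analysis are new.

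\subsection{Notations and definitions}
Throughout, $T$ is a rooted tree with $n$ nodes and depth $D$, and $k\geq1$. A node is \emph{below} an edge $e$, and $e$ is \emph{above} that node, if $e$ lies on the path from the node to the root. Crossing an edge towards the root is a \emph{climb}, and crossing it the other way is a \emph{descent}. All paths are simple. We write $\Runtime(\Acal,k,T)$ for the number of rounds that algorithm $\Acal$ takes to explore $T$ with $k$ robots, including the return to the root.

\subsection{Preliminaries}
We prove the following statement. Since $k\leq 2k^{\log_2(k)-1}$ for all $k\geq 1$, it contains \cite[Theorem 1.1]{Cos24}.

\begin{theorem}[Competitive Overhead]\label{th:main}
There is a deterministic algorithm $\Acal$ such that, for every $k$ and every tree $T$ with $n$ nodes and depth $D$,
\[\Runtime(\Acal,k,T)\leq\frac{2n}{k}+10kD.\]
\end{theorem}

As in \cite{Cos24,CM24}, a competitive ratio follows by leaving some robots idle. Since $\sqrt k\leq k/\exp(\sqrt{\ln2\ln k})$ for $k\geq16$, the next statement contains \cite[Theorem 1.3]{Cos24}.

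\begin{theorem}[Competitive Ratio]
Collective tree exploration admits a $10\sqrt k$-competitive algorithm.
\end{theorem}
\begin{proof}
Run $\Acal$ with $\lfloor\sqrt k\rfloor\geq\sqrt k/2$ robots. This takes at most $4n/\sqrt k+10\sqrt kD\leq10\sqrt k\,(n/k+D)$ rounds.
\end{proof}

\subsection{Paper outline}
Section~\ref{sec:game} defines and solves a variant of the tree-mining game. Section~\ref{sec:red} deduces Theorem~\ref{th:main}, and then notes that the same strategy solves the original game of \cite{Cos24}.

\section{The frontier game}\label{sec:game}

\subsection{Game description}
The \emph{frontier game} is the tree-mining game of \cite{Cos24} without its two restrictions: a node may have any number of children, and a child need not receive a miner. We also charge for every move.

\subsubsection*{The board}
The game is played on a tree $T$ hidden from the player. Nodes are \emph{opened} one at a time, and none is open at the start. The \emph{frontier} consists of the unopened nodes whose parent is open, or of the root alone at the start. The player knows the open nodes and the frontier. There are $k$ miners, initially on the root.

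\subsubsection*{Adversary}
In each \emph{turn}, the adversary opens a frontier node $u$ that holds at least one miner. The children of $u$, if any, replace it in the frontier. If the frontier is now empty, then all of $T$ is open and the game stops.

\subsubsection*{Player}
Otherwise, the player completes the turn by moving each miner on $u$ to a frontier node.

\subsubsection*{Cost}
The cost is the total number of edge crossings made by the miners.

We will see in Section~\ref{sec:red} that exploration takes at most $1/k$ times this cost, plus $D$ rounds. The goal of this section is therefore the following bound.

\begin{theorem}\label{th:game}
The player has a deterministic strategy of cost at most $2n+9k^2D$ against every adversary.
\end{theorem}

\subsection{The strategy}
The player keeps an integer \emph{height} $h(v)$ for each node $v$, initially $0$. For an edge $e$ from a node $v$ to its child $v'$, the \emph{slope} is $g_e=h(v)-h(v')$, and the \emph{load} $x_e$ is the number of miners below $e$. A miner is allowed
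\[
\text{to climb $e$ if } g_e=x_e-1,\qquad\qquad
\text{to descend $e$ if } g_e=x_e+1\ \text{ or }\ x_e=0,
\]
where $x_e$ is the load before the crossing. Crossing $e$ changes no load other than $x_e$.

When $u$ is opened, the player repeats the following rule until $u$ holds no miner. Let $S$ be the set of known nodes $v$ such that every crossing on the path from $u$ to $v$ is allowed. In particular $u\in S$.
\begin{itemize}
\item[--] \textbf{if} $S$ contains a frontier node \textbf{then} move one miner from $u$ to such a node, chosen to minimize the number of climbs;
\item[--] \textbf{else} add $1$ to the height of every node of $S$. We call this a \emph{lift}.
\end{itemize}
For example, when $k=1$ no lift occurs and the miner performs a depth-first search. When $k=2$ and the root has one child, the first miner descends at once, and the second follows after two lifts of the root.

\begin{lemma}\label{lem:inv}
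At all times, unopened nodes have height $0$, and every edge satisfies
\begin{equation}\label{eq:inv}
|g_e-x_e|\leq1,\qquad\text{and}\qquad g_e=0\ \text{ if }\ x_e=0.
\end{equation}
A lift lowers at most one slope, and every turn ends.
\end{lemma}
\begin{proof}
A crossing of $e$ leaves $g_e=x_e$ or $(g_e,x_e)=(0,1)$, so it preserves \eqref{eq:inv}.

A lift raises only open nodes. It changes the slopes of the edges with exactly one endpoint in $S$, and crossing such an edge out of $S$ is not allowed. As $S$ is connected, at most one of them leaves $S$ upwards. This edge is above $u$, so $x_e\geq1$. It cannot be climbed, so $g_e\geq x_e$, and the lift lowers $g_e$ by one. The other edges cannot be descended, so they have $x_e\geq 1$ and $g_e\leq x_e$, and the lift raises $g_e$ by one. Thus \eqref{eq:inv} is preserved.

Each lift changes some slope, since $S$ misses the nonempty frontier. During consecutive lifts the loads are fixed, slopes above $u$ can only fall, and other slopes can only rise. By \eqref{eq:inv}, a miner therefore moves after finitely many lifts.
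\end{proof}

Note that \eqref{eq:inv} makes all slopes nonnegative.

\subsection{Analysis of the cost}\label{sec:analysis}
A crossing of $e$ is \emph{private} if no other miner is below $e$, and \emph{shared} otherwise. Private crossings account for the term $2n$.

\begin{lemma}\label{lem:private}
After a private climb, an edge is never crossed again.
\end{lemma}
\begin{proof}
Let a miner leaving $u$ climb $e$ privately, and suppose that some frontier node $v$ is below $e$. The path from $u$ to $v$ follows the miner's climbs, stops before $e$, and then descends edges of load $0$. So $v$ is in $S$ and requires fewer climbs, which contradicts the rule. Hence, after the climb, there is no frontier node and no miner below $e$, and no miner goes there again.
\end{proof}

It remains to bound the number $C$ of shared climbs. Stop the game at the end of any turn, and let
\begin{itemize}[itemsep=0pt]
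\item[--] $L$ be the number of lifts, and $L_2$ the number of those made with at least two miners on $u$;
\item[--] $Z^+$ be the number of times a slope rises from $0$ to $1$, and $Z^-$ the number of times one falls from $1$ to $0$;
\item[--] $\Phi=\sum_e\phi(x_e)$, where $\phi(0)=\phi(1)=0$ and $\phi(x)=2+3+\dots+x$ for $x\geq2$.
\end{itemize}
The next two lemmas show that lifts and shared climbs pay for each other, so that the surplus $L_2+Z^-$ is at most $\Phi$. The third bounds the number of all lifts in terms of $L_2$, $Z^-$ and $Z^+$.

\begin{lemma}\label{lem:potential}
$L+L_2\leq C+\Phi$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the current value of $\sum_e\phi(x_e)$ plus the sum of the heights of the $k$ miners. It starts at $0$. It ends at $\Phi$, because all miners have height $0$ at the end of a turn.

A private crossing has $g_e=0$ and does not change $\Psi$. A shared descent adds $x_e+1$ to the first sum and removes $g_e=x_e+1$ from the second, so it does not change $\Psi$ either. A shared climb removes $x_e$ from the first sum and adds $g_e=x_e-1$ to the second, so it lowers $\Psi$ by one. A lift raises $\Psi$ by the number of miners on $u$. Hence $\Phi\geq L+L_2-C$.
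\end{proof}

\begin{lemma}\label{lem:climbs}
$C+Z^-\leq L$.
\end{lemma}
\begin{proof}
Consider a shared climb of $e$, made at load $x\geq2$ and slope $x-1$. The previous crossing of $e$ left the load at $x\geq 2$, so it left the slope at $x$. Between these two crossings, some lift lowered $g_e$ from $x$ to $x-1\geq1$. Charge the climb to this lift. Since a lift lowers at most one slope, no lift is charged twice, and no charged lift is among the $Z^-$ lifts that lower a slope to $0$.
\end{proof}

\begin{lemma}\label{lem:last}
$L\leq3L_2+6Z^-+2Z^+$.
\end{lemma}
\begin{proof}
It suffices to prove this for each turn, so let the four counters refer to one turn in which the miners leave $u$. Let $t$ be the first moment of the turn at which only one miner is on $u$, and let $t'$ be the moment just before this miner leaves. Every lift raises $u$, so $h(u)=L_2$ at time $t$ and $h(u)=L$ at time $t'$.

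Let $w$ be the lowest ancestor of $u$, possibly $u$ itself, that has a descendant in the frontier. From $t$ to $t'$ all other miners are on the frontier, so the edges between $w$ and $u$ have load $1$ and slope at most $2$. The last miner has to climb them all, so they have slope $0$ at time $t'$. At most $Z^-$ of them can thus have positive slope at time $t$. Therefore
\[
h(w)\leq L_2+2Z^-\ \text{ at time }t,\qquad\qquad h(w)=L\ \text{ at time }t'.
\]
Now fix a path from $w$ down to a frontier node. That node has height $0$, so $h(w)$ is the sum of the slopes on the path. Loads do not change between $t$ and $t'$, so by \eqref{eq:inv} each slope grows by at most $2$. A slope that is positive at time $t$ thus at most triples, and the slopes that are zero at time $t$ gain at most $2Z^+$ in total. Hence $L\leq3(L_2+2Z^-)+2Z^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:game}]
Adding Lemmas~\ref{lem:potential} and~\ref{lem:climbs} gives $L_2+Z^-\leq\Phi$. Let $N=Z^+-Z^-$, which is the number of edges of positive slope. By Lemmas~\ref{lem:climbs} and~\ref{lem:last},
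\begin{equation}\label{eq:C}
C\leq L-Z^-\leq3L_2+7Z^-+2N\leq7\Phi+2N.
\end{equation}
When the game stops, all miners are on the last node opened. Only the edges above it have nonzero load or slope, so $N\leq D$ and $\Phi\leq\phi(k)D=(k^2+k-2)D/2$. By Lemma~\ref{lem:private} there are at most $n+C$ climbs, and descents outnumber climbs by at most $kD$. The cost is therefore at most
\[
2n+2C+kD\leq2n+(7k^2+8k-10)D\leq2n+9k^2D.\qedhere
\]
\end{proof}

\section{From Collective Tree Exploration to the Frontier Game}\label{sec:red}

\subsection{Robots follow miners}
The reduction is a stripped-down form of the argument with targets in \cite[Section~3.2]{Cos24}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Pair each robot with a miner. The team simulates the frontier game on $T$ with the strategy of Theorem~\ref{th:game}, and begins by opening the root. It keeps the following property: at the start of each round, the open nodes are exactly the visited nodes.

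As long as the game has not stopped, each miner is on a frontier node. The path from a robot to its miner is then known and has at least one edge, and only its last node is unvisited. In each round, every robot takes one step along its path. Any node visited for the first time is thus a frontier node holding a miner, and its children are now revealed. The team opens these nodes one after another, playing one turn for each. This is legal, because miners leave a node only when it is opened, and it restores the property.

Consider the sum of the distances from the robots to their miners. It starts at $0$ and is never negative. Each robot step lowers it by one, and each crossing by a miner raises it by at most one. So the robots make at most $2n+9k^2D$ steps, at a rate of $k$ per round. The game therefore stops within $2n/k+9kD$ rounds. At that point every node has been visited, so every edge has been crossed. Returning to the root takes at most $D\leq kD$ further rounds.
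\end{proof}

\subsection{Tree-mining and asynchronous exploration}
The proof of Theorem~\ref{th:main} is complete. We end by recovering the bound of \cite{Cos24} for the tree-mining game, which was $\Ocal(k^{\log_2k}D)$.

In that game, a node opened with $x$ miners has at most $x-1$ children, and the player must send a miner to each child. The cost is the total transport distance of the miners, minus $2$ for each edge revealed. A strategy is \emph{$f(k,D)$-bounded} if the cost is at most $f(k,D)$ whenever a turn ends with some miner at depth at most $D$. Here $D$ need not bound the depth of the other miners.

\begin{proposition}\label{prop:tm}
The strategy of Section~\ref{sec:game} is valid for the tree-mining game and is $19k(k+1)D$-bounded.
\end{proposition}
\begin{proof}
While $u$ has a child without a miner, that child is in $S$ and requires no climb. Until all children are served, no lift occurs, and a served child is outside $S$ since its edge has load $1$ and slope $0$. So every child receives a miner.

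Suppose that a turn ends with a miner at depth at most $D$. The slopes above any miner sum to $h(\rt)$, and each slope is at most $k+1$. Hence
\[E:=\sum_ex_eg_e=k\,h(\rt)\leq k(k+1)D.\]
By \eqref{eq:inv}, we have $\max\{x_e-1,0\}\leq\phi(x_e)\leq x_e(x_e-1)\leq x_eg_e$, and $x_eg_e\geq1$ whenever $g_e>0$. So $\Phi\leq E$ and $N\leq E$. Inequality \eqref{eq:C} holds at the end of any turn, and gives $C\leq9E$. By Lemma~\ref{lem:private}, each edge has at most two private crossings, which the discount covers. The number of shared crossings is $2C+\sum_e\max\{x_e-1,0\}\leq19E$.
\end{proof}

Finally, suppose that an adversary decides which robot moves next. The proof of Theorem~\ref{th:main} applies unchanged, and shows that all nodes are visited within $2n+9k^2D$ moves. The asynchronous model of \cite{Cos24} further restricts robots to discover edges one at a time. For that model, \cite[Section~3.3]{Cos24} shows that an $f(k,D)$-bounded strategy gives exploration in $2n+f(k,D)$ moves. With this reduction, which we use nowhere else, Proposition~\ref{prop:tm} gives $2n+\Ocal(k^2D)$ moves.

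\end{document}
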